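\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Backward Uniqueness and Finite-Time Extinction for the Heat Equation on Moving Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
The heat equation is considered on a bounded moving domain with zero Dirichlet conditions. We determine how regular in time the motion must be to prevent a non-zero solution from vanishing identically at a finite time. For a class which includes $C^1$ domains and convex domains, backward uniqueness is proven whenever the inward motion has a modulus of continuity $\mu$ with $\int_0^1 ds/\mu(s)=\infty$. This condition is shown to be sharp in every dimension $N\geq2$: if the integral converges, there is an arbitrarily small deformation of a cube, with modulus $\mu$, on which a non-zero solution becomes extinct. For $N\geq4$, extinction is also obtained on smooth, strictly convex domains close to a ball.

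\section{Introduction}
Let $\Omega(t)\subset\R^N$ be a bounded domain which moves continuously for $0\leq t\leq T$. This paper is about solutions, of either sign, to
\begin{equation}\label{heat}
\frac{\partial u}{\partial t}=\Delta u\quad\textrm{in }\Omega(t),\qquad u=0\quad\textrm{on }\partial\Omega(t).
\end{equation}
We say that backward uniqueness holds if $u(\cdot,T)\equiv0$ implies $u\equiv0$, so that the final temperature determines its history. On a fixed domain this follows from the eigenfunction expansion. Our question is how rough the motion can be before it is lost.

The corresponding question for variable coefficients is classical. Lions and Malgrange \cite{LM} and Bardos and Tartar \cite{BT} proved backward uniqueness under differentiability, or Lipschitz, assumptions in time on the principal coefficients. Following the elliptic example of Pli\'s \cite{Plis}, Miller \cite{KM} gave a counterexample with H\"older coefficients, and Mandache \cite{Man} improved their regularity. Del Santo and Prizzi \cite{DP} showed that on $\R^N$ the threshold for a modulus of continuity $\mu$ is the Osgood condition
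\begin{equation}\label{osgood}
\int_0^1\frac{ds}{\mu(s)}=\infty .
\end{equation}

These results cover \eqref{heat} when $\Omega(t)$ is the image of a fixed domain under smooth maps which are Lipschitz in $t$. Beyond that, they decide the question in neither direction. The equation on the fixed domain has the velocity of the motion as a drift, and this is in general only a distribution. The counterexamples, on the other hand, choose the coefficients throughout the interior to fit a prescribed solution, whereas in \eqref{heat} only the boundary can be chosen. We know of no earlier example in which backward uniqueness fails for \eqref{heat}, and no earlier sharp criterion.

Here we prove that \eqref{osgood} is the exact threshold for the motion. For instance, if
\begin{equation}
\mu(s)=s\left(\log\frac1s\right)^{p}\qquad\textrm{for small }s,
\end{equation}
then backward uniqueness holds for $0\leq p\leq1$ and can fail for each $p>1$. In particular it can fail for a motion which is H\"older continuous with every exponent below one.

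Section \ref{setting} describes the class of domains. In Section \ref{positive} we prove that \eqref{osgood} is sufficient (Theorem \ref{thm_unique}). Only the inward motion needs to obey the modulus. The proof compares $u$, over many short time steps, with solutions on more regular domains. To these we apply the logarithmic convexity method of \cite{AN,BT}, with an exponential weight as in \cite{Phung}.

In Section \ref{cube} we show that \eqref{osgood} is necessary for each $N\geq2$ (Theorem \ref{thm_cube}). A mode which oscillates in one direction is compressed, which raises its frequency. A very small ripple in the boundary then replaces it by a mode oscillating in a second direction, after which the first direction can be expanded again at little cost. Passing through an infinite sequence of modes is the idea of \cite{Plis,KM}, and Turaev \cite{Tur} used a related cycle to pump energy into quantum systems. We use the change of variables for moving intervals from Allwright \cite{All}, and switch modes on and off by the power series method of \cite{LMR}.

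Section \ref{convex} shows that corners and non-convexity are not responsible: for $N\geq4$, extinction occurs on smooth, strictly convex domains (Theorem \ref{thm_ball}). We do not obtain an example with smooth boundary for $N=2,3$, and we do not address necessity for $N=1$.

\section{Moving domains and the modulus $\mu$}\label{setting}
The sets $\Omega(t)$ are open, non-empty and contained in a fixed ball, and we assume that
\[
d(x,t)=\operatorname{dist}\left(x,\R^N\setminus\Omega(t)\right)
\]
is continuous. A solution to \eqref{heat} is a function $u\in C(\R^N\times[0,T])$ which vanishes where $d=0$ and solves the heat equation where $d>0$, $0<t<T$. We write $\|\cdot\|$ for the $L^2$ norm. Since $|u|$ is a subsolution of the heat equation on $\R^N$, both $\|u(t)\|$ and $\sup|u(t)|$ are non-increasing.

A modulus is a continuous, increasing, concave function $\mu$ on $[0,\infty)$ with $\mu(0)=0$. The motion has \emph{modulus} $\mu$ if $|d(x,t)-d(x,s)|\leq C\mu(|t-s|)$ for some $C$. It has \emph{inward modulus} $\mu$ if merely
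\begin{equation}\label{inward}
d(x,t)\geq d(x,s)-C\mu(t-s)\qquad\textrm{for }s\leq t.
\end{equation}

Our only geometric assumption is that some gradient field is transversal to the boundary. Precisely, we suppose that for $t$ near each given time there are $\psi\in C_c^\infty(\R^N)$ and $\kappa>0$, independent of $t$, such that the flow $X_\theta$ of $-\nabla\psi$ satisfies
\begin{equation}\label{G}
d(X_\theta x,t)\geq\kappa\theta\qquad\textrm{for }x\in\Omega(t),\ 0\leq\theta\leq1 .
\end{equation}

\begin{example}\label{ex_star}
Suppose the domains are star-shaped with respect to every point of a ball $B(x_0,r)$. Take $\psi=|x-x_0|^2/2$ on a large ball. Then $d(X_\theta x,t)\geq(1-e^{-\theta})r$, so \eqref{G} holds. Locally in time, this includes every continuous family of convex domains.
\end{example}

\begin{example}
Let $\Omega(t)=\{\phi(\cdot,t)<0\}$, where $\phi$ and $\nabla\phi$ are continuous, $\phi\geq1$ outside a ball, and $\nabla\phi\neq0$ where $\phi=0$. Take $\psi$ close in $C^1$ to $\phi(\cdot,t_0)$ on that ball. For $t$ near $t_0$ and some $c>0$, we have $\nabla\psi\cdot\nabla\phi\geq c$ where $|\phi|\leq c$. Hence $\phi(X_\theta x,t)\leq-c\theta$ for $x\in\Omega(t)$, which gives \eqref{G}. Thus $C^1$ domains of any topology are allowed.
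\end{example}

\section{Backward uniqueness under the Osgood condition}\label{positive}
\subsection{Converting to a weighted problem}
In the three lemmas of this section we assume \eqref{inward} with $C=1$, and \eqref{G} with a single pair $\psi,\kappa$. Constants depend only on $N$, $\psi$, $\kappa$ and the ball containing the domains.

Suppose that $V\geq1$ and $0<\delta\leq\frac12$ satisfy
\begin{equation}\label{Vdelta}
\mu(r)\leq\kappa\left(Vr+\delta/2\right)\qquad\textrm{for all }r\geq0,
\end{equation}
and consider times in $[0,1/(2V)]$. By \eqref{inward} and \eqref{G},
\begin{equation}\label{push}
d(X_\theta x,t)\geq\kappa\left(\theta-V(t-s)-\delta/2\right)\qquad\textrm{for }s\leq t,\ x\in\Omega(s),\ 0\leq\theta\leq1.
\end{equation}
Seen from a frame moving with $X_{Vt}$, the domain is therefore expanding, up to an error $\delta$. Define
\[
\omega(x,t)=\exp\left(-\tfrac12V\psi(x)-C_1V^2t\right),\qquad C_1=1+\sup|\nabla\psi|^2+\sup|\Delta\psi| .
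\]
If $w$ solves the heat equation, then $q=\omega w$ solves
\begin{equation}\label{weighted}
q_t=\Delta q+V\mathcal Bq-V^2c(x)q,\qquad \mathcal B=\nabla\psi\cdot\nabla+\tfrac12\Delta\psi,\qquad c=C_1-\tfrac14|\nabla\psi|^2\geq1 .
\end{equation}
The total zeroth order coefficient is negative, so \eqref{weighted} has a maximum principle. Also $\mathcal B$ is skew-symmetric. By comparison with the free heat flow and the energy identity for \eqref{weighted}, $\|\omega f(t)\|$ is non-increasing for each continuous, compactly supported subsolution $f\geq0$ of the heat equation.

\begin{lemma}\label{lem_convex}
Let $t_0<\dots<t_m$, and let $D_0\subset\dots\subset D_{m-1}$ be smooth bounded open sets. Put $W(t)=X_{Vt}(D_i)$ for $t_i<t\leq t_{i+1}$. Let $w$ solve the Dirichlet heat equation on $W(t)$, successively on these intervals and extended by zero, from non-zero continuous data supported in $X_{Vt_0}(D_0)$. Then $b(t)=\|\omega w(t)\|$ is positive, and
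\begin{equation}\label{logconvex}
\log\frac{b(t+\sigma)}{b(t+2\sigma)}\leq e^{C_2V\sigma}\log\frac{b(t)}{b(t+\sigma)}\qquad\textrm{for }t_0\leq t<t+2\sigma\leq t_m .
\end{equation}
\end{lemma}
\begin{proof}
The operators $U_\theta f=(\det DX_\theta)^{1/2}f\circ X_\theta$ form a unitary group with generator $-\mathcal B$. So $v=U_{Vt}(\omega w)$ solves a Dirichlet problem $v_t=-A(t)v$ on $D_i$, with smooth coefficients, where $A(t)$ is symmetric with quadratic form
\[
a_t(f)=\int\left(|\nabla g|^2+V^2cg^2\right),\qquad g=U_{-Vt}f .
\]
For fixed $f$ we have $g_t=V\mathcal Bg$. Integration by parts gives, first for $f\in C_c^\infty$ and then by density,
\[
\dot a_t(f)=V\int\left(2D^2\psi(\nabla g,\nabla g)+g\,\nabla\Delta\psi\cdot\nabla g-V^2(\nabla\psi\cdot\nabla c)g^2\right)\leq C_2Va_t(f).
\]
While $v\neq0$, let $\lambda=a_t(v)/\|v\|^2$. On each $(t_i,t_{i+1})$,
\[
(\log b)'=-\lambda,\qquad \lambda'=\frac{\dot a_t(v)-2\|(A-\lambda)v\|^2}{\|v\|^2}\leq C_2V\lambda .
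\]
For $i\geq1$ we have $v(t_i)\in H_0^1(D_{i-1})\subset H^1_0(D_i)$, so $v$ is continuous in $H^1$ at $t_i$. Hence $e^{-C_2Vt}\lambda(t)$ is non-increasing for $t>t_0$. This prevents $b$ from vanishing, and integration gives \eqref{logconvex}.
\end{proof}

\subsection{Comparison with a more regular motion}
\begin{lemma}\label{lem_approx}
Let $u$ solve \eqref{heat}, let $0<\sigma\leq1/(8V)$ and $[t-\sigma,t+2\sigma]\subset[0,1/(2V)]$, and suppose $u(t)\neq0$. There is a function $w$ as in Lemma \ref{lem_convex}, with $w(t)=u(t)$, such that
\begin{equation}\label{approx}
\|\omega(u-w)(s)\|\leq\eta\,\|\omega u(t-\sigma)\|\quad\textrm{for }t\leq s\leq t+2\sigma,\qquad \eta=C\sigma^{-N/2}(\delta/\sigma)^{a},
\end{equation}
where $a>0$ is a constant.
\end{lemma}
\begin{proof}
Take a fine partition $(t_i)$ of $[t,t+2\sigma]$, and let $K_i$ be the closure of the union of the sets $X_{-Vs'}\Omega(s')$ for $t\leq s'\leq t_{i+1}$. Then
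\[
d(X_{Vs+\delta}\,y,s)\geq\kappa\delta/4\qquad\textrm{for }y\in K_i,\ t_i\leq s\leq t_{i+1}.
\]
For points coming from $s'\leq s$ this follows from \eqref{push}. For $s<s'\leq t_{i+1}$ it follows from \eqref{G} and the uniform continuity of $d$, if the partition is fine enough. Working from the last index to the first, we can therefore choose nested smooth neighbourhoods $D_i$ of $K_i$ such that
\[
\overline{\Omega(s)}\subset W(s)\subset X_{-\delta}\Omega(s).
\]
Let $w$ be the corresponding solution with $w(t)=u(t)$. Put $f=|u|$ before time $t$ and $f=|w|$ afterwards. This is a continuous subsolution which vanishes outside $X_{-\delta}\Omega(s)$.

Fix $s\in[t,t+2\sigma]$ and $x\notin\Omega(s)$, and let $4\delta\leq r\leq\sigma$. If $f(x',s-r^2)\neq0$, then \eqref{push}, applied to $X_\delta x'$ with $\theta=r-\delta$, gives
\[
|X_rx'-x|\geq d(X_rx',s)\geq\kappa\left(r-3\delta/2-Vr^2\right)\geq\kappa r/2 .
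\]
So $f(\cdot,s-r^2)$ vanishes on a ball $B(X_{-r}x,c_0r)$. This ball lies in $B(x,C_0r/2)$, for suitable constants $c_0,C_0>0$.

Let $m(r)$ be the supremum of $f$ on $B(x,C_0r)\times[s-r^2,s]$. On this cylinder $m(r)-f$ is a non-negative supersolution, and initially it equals $m(r)$ on the small ball. Comparison with the Dirichlet heat flow in $B(x,C_0r)$ gives $m(r/2)\leq(1-c_1)m(r)$, with a constant $c_1>0$. By iteration,
\[
f(x,s)\leq C(\delta/\sigma)^am(\sigma).
\]
This also holds trivially if $4\delta>\sigma$. As $V\sigma\leq1$, the weight $\omega$ varies by a bounded factor on $B(x,2C_0\sigma)\times[s-4\sigma^2,s]$. The mean value inequality for subsolutions and the monotonicity of $\|\omega f\|$ therefore give
\[
\omega(x,s)m(\sigma)\leq C\sigma^{-N/2}\|\omega u(t-\sigma)\| .
\]
We have now bounded $|\omega(u-w)|$ at all points outside $\Omega(s)$. The maximum principle for \eqref{weighted} gives the same bound inside. All supports lie in a fixed ball, so \eqref{approx} follows.
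\end{proof}

\subsection{Propagating a lower bound}
\begin{lemma}\label{lem_double}
There are constants $K,C_3,\Lambda_0\geq2$ with the following property. Suppose that
\begin{equation}\label{hcond}
\Lambda\geq\Lambda_0,\qquad\rho=\Lambda^{-K},\qquad\frac1\Lambda\leq h\leq\min\left\{\frac14,\frac{\kappa\rho}{4\mu(\rho)}\right\}.
\end{equation}
If a solution on $[t_0,t_0+2h]$ satisfies $\|u(t_0+h)\|\geq e^{-\Lambda}\|u(t_0)\|>0$, then $\|u(t_0+2h)\|\geq e^{-C_3\Lambda}\|u(t_0)\|$.
\end{lemma}
\begin{proof}
Take $t_0=0$, $V=1/(4h)$ and $\delta=2V\rho\leq\Lambda^{1-K}$. By concavity $\mu(r)\leq\mu(\rho)(1+r/\rho)$, so \eqref{Vdelta} holds. On $[0,2h]$ we have $|\log\omega|\leq C\Lambda$. Hence there is a positive integer $J\leq C\Lambda$ with $\|\omega u(h)\|\geq e^{-J}\|\omega u(0)\|$. Set
\[
\sigma=\frac h{2J},\qquad a_n=\|\omega u(n\sigma)\|,\qquad x_n=\log\frac{a_n}{a_{n+1}}\geq0 .
\]
Since $\sigma^{-1}\leq C\Lambda^{2}$, we can fix $K$ so that $\eta\leq\Lambda^{-2}$ in \eqref{approx}. Since $x_0+\dots+x_{2J-1}\leq J$, there is an index $1\leq n_0\leq2J-1$ with $x_{n_0-1}+x_{n_0}\leq1$.

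Put $\gamma=e^{C_2V\sigma}$ and $M=2\gamma^{4J}=2e^{C_2/2}$. Suppose that $n\leq4J-2$ and $x_{n-1},x_n\leq M$. Lemma \ref{lem_approx}, at $t=n\sigma$, gives a function $w$ for which
\[
b(n\sigma)=a_n,\qquad |b((n+i)\sigma)-a_{n+i}|\leq\eta e^Ma_n\quad(i=1,2).
\]
For large $\Lambda$, this and \eqref{logconvex} bound both ratios $b((n+i)\sigma)/a_n$ below by a positive constant. We may therefore replace $b$ by $a$ in \eqref{logconvex} with an error $C\eta$, obtaining
\[
x_{n+1}\leq\gamma x_n+C\eta .
\]
If $\Lambda_0$ is large, induction gives $x_n\leq\gamma^{n-n_0}(1+C\eta(n-n_0))\leq M$ for $n_0\leq n<4J$. Thus $a_{4J}\geq e^{-2JM}a_{2J}\geq e^{-(2M+1)J}a_0$. Removing the weight completes the proof.
\end{proof}

\begin{theorem}\label{thm_unique}
Suppose that $\Omega(t)$ satisfies \eqref{G} and has an inward modulus $\mu$ satisfying \eqref{osgood}. If $u$ solves \eqref{heat} and $u(\cdot,T)\equiv0$, then $u\equiv0$.
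\end{theorem}
\begin{proof}
Suppose not. We may take $T$ to be the first time at which $u$ vanishes, and shorten the interval so that one pair $\psi,\kappa$ serves throughout. Absorb the constant in \eqref{inward} into $\mu$. For $t>T$ put $\Omega(t)=\Omega(T)$ and $u=0$. Fix $0<h_*<\min\{T,\frac14\}$, and define
\[
\Lambda_j=C_3^{\,j},\qquad\rho_j=\Lambda_j^{-K},\qquad h_j=\min\left\{h_*,\frac{\kappa\rho_j}{4\mu(\rho_j)}\right\}\qquad(j\geq1).
\]
As $s/\mu(s)$ is non-decreasing, the sequence $h_j$ is non-increasing and
\[
\int_{\rho_{j+1}}^{\rho_j}\frac{ds}{\mu(s)}\leq K\log C_3\,\frac{\rho_j}{\mu(\rho_j)} .
\]
So $\sum h_j=\infty$ by \eqref{osgood}. Discard the indices with $h_j<1/\Lambda_j$, whose contribution to this sum is finite. Discard also the finitely many with $\Lambda_j<\Lambda_0$ or $\|u(h_*)\|<e^{-\Lambda_j}\|u(0)\|$, and renumber. Now \eqref{hcond} holds for every $j$, and $\Lambda_{j+1}\geq C_3\Lambda_j$.

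Let $s_1=0$ and $s_{j+1}=s_j+h_j$. The inequality
\[
\|u(s_j+h_j)\|\geq e^{-\Lambda_j}\|u(s_j)\|>0
\]
holds for $j=1$. It passes from $j$ to $j+1$ by Lemma \ref{lem_double} and the monotonicity of $\|u(t)\|$. Since $s_j\to\infty$, this contradicts $u(T)=0$.
\end{proof}

\section{Extinction on a deformed cube}\label{cube}
\subsection{Frequencies and time scales}
From now on $\int_0^1ds/\mu(s)<\infty$, which implies $\mu(s)/s\to\infty$ as $s\to0$. Starting from a large integer $k_0$ and $t_0=0$, define
\begin{equation}\label{scales}
\tau_j=k_j^{-1/8},\qquad\eps_j=\mu(\tau_j),\qquad k_{j+1}=k_j+\lfloor\eps_jk_j/2\rfloor,\qquad t_{j+1}=t_j+\tau_j,
\end{equation}
and $I_j=[t_j,t_{j+1}]$. The constants $C$ and $C_r$ below are independent of $j$ and $k_0$. If $k_0$ is large, then $\tau_j\leq\eps_j\leq\frac1{100}$ and
\begin{equation}\label{gap}
1+\frac{\eps_j}4\leq\frac{k_{j+1}}{k_j}\leq1+\frac{\eps_j}2,\qquad\eps_jk_j^2\tau_j\geq k_j^{7/4}.
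\end{equation}
So $k_j\to\infty$, the ratios $\tau_{j+1}/\tau_j$ and $\eps_{j+1}/\eps_j$ lie in $[\frac12,1]$, and $\tau_j-\tau_{j+1}\geq\eps_j\tau_j/64$. The last inequality gives
\begin{equation}
T:=\sum_j\tau_j\leq64\sum_j\frac{\tau_j-\tau_{j+1}}{\mu(\tau_j)}\leq64\int_0^{\tau_0}\frac{ds}{\mu(s)}<\infty .
\end{equation}
We write $i(j)=1$ for even $j$ and $i(j)=2$ for odd $j$. We also fix a smooth function $\zeta:\R\to[0,1]$, equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$.

\begin{lemma}\label{lem_modulus}
Let $F$ be a $C^1$ map from $[0,T)$ to a Banach space, with $|F|\leq M\eps_j$ and $|F'|\leq M\eps_j/\tau_j$ on $I_j$. Put $F(T)=0$. Then $|F(t)-F(s)|\leq3M\mu(|t-s|)$.
\end{lemma}
\begin{proof}
Let $r=|t-s|>0$ and let $j$ be the first index with $\tau_j<r$. Before $t_j$ we have $|F'|\leq M\mu(r)/r$, by concavity. After $t_j$ we have $|F|\leq M\mu(r)$. Split the interval between $s$ and $t$ at $t_j$.
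\end{proof}

The next lemma is a quantitative form of the construction in \cite{LMR}.

\begin{lemma}\label{lem_switch}
Let $p(\xi,s)=\sum_{m\geq1}b_me^{-\pi^2m^2s}\sin(\pi m\xi)$ with $|b_m|\leq b$. Let $0<\tau\leq1$, $s_1\geq\tau/10$ and $s_2\geq s_1+\tau/100$. There is a smooth solution of $\tilde p_s=\tilde p_{\xi\xi}$ on $\R\times(0,\infty)$, odd in $\xi$, which equals $0$ for $s\leq s_1$ and $p$ for $s\geq s_2$. On $\{|\xi|\leq2,\ s\geq\tau/10\}$, the $C^r$ norms of $p$ and $\tilde p$ are at most $C_rb\,e^{C/\tau^2}$.
\end{lemma}
\begin{proof}
The function $g(s)=p_\xi(0,s)$ is holomorphic for $\operatorname{Re}s>0$, and bounded by $Cb/\tau$ for $\operatorname{Re}s\geq\tau/20$. Take a Gevrey cut-off $\chi$, equal to $0$ for $s\leq s_1$ and $1$ for $s\geq s_2$, with $|\chi^{(m)}|\leq C(C/\tau)^m(m!)^{3/2}$. Cauchy's estimates give $|(\chi g)^{(m)}|\leq b(C/\tau)^{m+1}(m!)^{3/2}$. Define
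\[
\tilde p(\xi,s)=\sum_{m\geq0}(\chi g)^{(m)}(s)\frac{\xi^{2m+1}}{(2m+1)!}.
\]
For complex $|\xi|\leq3$, the series for $\partial_s^r\tilde p$ is dominated by
\[
C_rb\,\tau^{-r-1}\sum_m(C/\tau)^m(m!)^{-1/2}\leq C_rb\,e^{C/\tau^2}.
\]
This also bounds the derivatives in $\xi$. The series converges for every $\xi$ and solves the heat equation. With $\chi$ replaced by $1$ it is the Taylor series of $p$, to which the same bounds apply.
\end{proof}

\subsection{Construction of the solution}
\begin{theorem}\label{thm_cube}
Let $N\geq2$ and suppose that $\mu$ does not satisfy \eqref{osgood}. There exist $T>0$ and smooth embeddings $\Psi_t:[0,1]^N\to\R^N$, with $\Psi_0=\Psi_T=\mathrm{id}$ and
\begin{equation}\label{Psi}
\|\Psi_t-\Psi_s\|_{C^r}\leq C_r\,\mu(|t-s|)\qquad\textrm{for every }r,
\end{equation}
such that \eqref{heat} on $\Omega(t)=\Psi_t((0,1)^N)$ has a solution with $u(\cdot,0)\not\equiv0$ and $u(\cdot,T)\equiv0$. The motion has modulus $\mu$, satisfies \eqref{G}, and is smooth in time for $t<T$. The maps $\Psi_t$ can be taken arbitrarily close to the identity in any given $C^r$ norm.
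\end{theorem}
\begin{proof}
It suffices to treat $N=2$, since each further coordinate can be given a factor $e^{-\pi^2t}\sin(\pi x_i)$.

\emph{Step 1: a moving rectangle.} Let $\ell_j(t)=1-\eps_j(t-t_j)/\tau_j$ and $\ell_{-1}=1$. On $I_j$ define the side lengths by
\[
L_{i(j)}=\ell_j,\qquad L_{i(j+1)}=(1-\zeta_j)\ell_{j-1}+\zeta_j\ell_{j+1},\qquad\zeta_j(t)=\zeta\left((t-t_j)/\tau_j\right).
\]
They are smooth on $[0,T)$, and on $I_j$
\begin{equation}\label{Lbounds}
|L_i-1|+\tau_j|\dot L_i|+\tau_j^2|\ddot L_i|\leq C\eps_j .
\end{equation}
As in \cite[Section 3]{All}, put $\xi_i=x_i/L_i$ and
\begin{equation}\label{gauge}
u(x,t)=w(\xi_1,\xi_2,t)\prod_{i=1}^2L_i^{-1/2}\exp\left(-\frac{\dot L_ix_i^2}{4L_i}\right).
\end{equation}
The heat equation becomes $w_t=(\mathcal L_1+\mathcal L_2)w$, where $\mathcal L_i=L_i^{-2}\partial_{\xi_i}^2+\frac14L_i\ddot L_i\xi_i^2$.

\emph{Step 2: the modes.} Define $A_j$ by
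\[
\dot A_j=-\pi^2k_j^2\ell_j^{-2}A_j,\qquad A_0(0)=1,\qquad A_{j+1}(t_{j+1})=A_j(t_{j+1}).
\]
For $t_{j-1}\leq t\leq t_{j+2}$ (with $t_{-1}=0$), let $p_j$ solve $\partial_tp_j=\mathcal L_{i(j+1)}p_j$ on $(0,1)$, with zero boundary values and initial value $\sin(\pi\xi)$. It is a multiple of $\sin(\pi\xi)$ for an initial period, so it is smooth up to the boundary. By \eqref{Lbounds} and the comparison principle, as in \cite[Theorem 3]{All},
\begin{equation}\label{pbounds}
e^{-C/\tau_j}\sin(\pi\xi)\leq p_j(\xi,t)\leq e^{C/\tau_j}\sin(\pi\xi).
\end{equation}
Let $H_j=[t_{j+1}-\tau_j/20,\,t_{j+1}+\tau_j/20]$ and $H_{-1}=\emptyset$. On $H_{j-1}\cup I_j\cup H_j$ we have $L_{i(j)}=\ell_j$. On this interval, therefore,
\[
A_j(t)\sin(\pi k_j\xi_{i(j)})\,p_j(\xi_{i(j+1)},t)
\]
solves the equation for $w$ and vanishes on the boundary of the unit square. On $H_j$,
\[
\frac{k_{j+1}\ell_j}{k_j\ell_{j+1}}\leq\frac{(1+\eps_j/2)(1-19\eps_j/20)}{1-\eps_j/10}\leq1-\frac{\eps_j}3 ,
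\]
so $\frac d{dt}\log(A_{j+1}/A_j)\geq\eps_jk_j^2$. By \eqref{gap},
\begin{equation}\label{dominance}
\frac{A_{j+1}}{A_j}\leq e^{-k_j^{7/4}/40}\textrm{ on the first quarter of }H_j,\qquad
\frac{A_j}{A_{j+1}}\leq e^{-k_j^{7/4}/40}\textrm{ on the last.}
\end{equation}

\emph{Step 3: switching.} Both side lengths are affine on $H_j$ and for a time $\tau_j/5$ before it. Measure $s=\int L_i^{-2}dt$ from that earlier time, with the appropriate $i$. Then $p_j$ and $p_{j+1}$ have the form in Lemma \ref{lem_switch}, with $\tau=\tau_j$ and $b\leq e^{C/\tau_j}$. Use the lemma to switch $p_{j+1}$ on inside the first quarter of $H_j$. Using $p-\tilde p$, switch $p_j$ off inside the last quarter. Denote the modified functions by $\tilde p_j$, and set
\[
w=\sum_jA_j(t)\sin(\pi k_j\xi_{i(j)})\,\tilde p_j(\xi_{i(j+1)},t).
\]
At most two terms are present at any time, and $w$ solves its equation exactly. Outside the switching quarters it vanishes on the boundary of the unit square.

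\emph{Step 4: the ripple.} Consider the first quarter of $H_j$, and write $\xi=\xi_{i(j)}$, $\eta=\xi_{i(j+1)}$, $k=k_j$. For $0\leq\xi\leq2$ and $0\leq\eta\leq1$,
\[
w=A_jp_j(\eta,t)\left(\sin(\pi k\xi)+Z\right),\qquad Z(\xi,\eta,t)=\frac{A_{j+1}}{A_j}\,\tilde p_{j+1}(\xi,t)\,\frac{\sin(\pi k_{j+1}\eta)}{p_j(\eta,t)} .
\]
This still vanishes at $\xi=0$, $\eta=0$ and $\eta=1$. Divide the numerator and denominator of the last quotient by $\eta(1-\eta)$. By \eqref{pbounds} and Lemma \ref{lem_switch}, the quotient is smooth, with $C^r$ norm at most $\exp(C_rk^{1/4})$. Hence \eqref{dominance} gives $\|Z\|_{C^r}\leq C_re^{-k}$, time derivatives included. By contraction, the equation
\[
\gamma=\frac{(-1)^{k+1}}{\pi k}\arcsin Z(1+\gamma,\eta,t)
\]
has a unique small solution $\gamma(\eta,t)$. It is smooth, with $\|\gamma\|_{C^r}\leq C_re^{-k}$. It vanishes near both ends of the quarter, because $\tilde p_{j+1}(1,t)=0$ there. Thus $w$ vanishes on the whole boundary of
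\[
\{0<\eta<1,\ 0<\xi<1+\gamma(\eta,t)\}.
\]
The last quarter is treated in the same way, with the two modes exchanged.

\emph{Step 5: conclusion.} Let $\Psi_t$ be the map $(\xi,\eta)\mapsto((1+\gamma)\xi,\eta)$ followed by $\operatorname{diag}(L_1,L_2)$, with $\gamma=0$ outside the switching quarters. Lemma \ref{lem_modulus}, applied to $\Psi_t-\mathrm{id}$ in $C^r$, gives \eqref{Psi}. Also $\|\Psi_t-\mathrm{id}\|_{C^r}\leq C_r\eps_0$.

Composing $\Psi_t-\mathrm{id}$ with the projection onto the square extends $\Psi_t$ to a homeomorphism of $\R^2$. It follows that $|d(x,t)-d(x,s)|\leq\sup|\Psi_t-\Psi_s|$, so the motion has modulus $\mu$. The ripple has small slope, so the domains are star-shaped with respect to a fixed central ball, and Example \ref{ex_star} applies.

The function \eqref{gauge} solves \eqref{heat} for $t<T$, and $u(\cdot,0)\not\equiv0$. At the midpoint of $I_j$ only one mode is present, and $\sup|u|\leq\exp(C/\tau_j-k_j^2\tau_j)\to0$. Since $\sup|u|$ is non-increasing, $u$ extends continuously to $t=T$ with value zero.
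\end{proof}

\begin{remark}
Since $\Psi_0=\Psi_T$, the motion extends periodically, still with modulus $\mu$. This gives a time-periodic domain on which the period map of the heat equation is not injective.
\end{remark}

\section{Extinction on smooth, strictly convex domains}\label{convex}
Let $N\geq4$ and write $x=(z_1,z_2,x')\in\mathbb C\times\mathbb C\times\R^{N-4}$. We replace the rectangle by the ellipsoid
\[
E=\left\{|z_1|^2/L_1^2+|z_2|^2/L_2^2+|x'|^2<1\right\},\qquad \tfrac{99}{100}\leq L_1,L_2\leq1,
\]
and use modes which oscillate in $\arg z_1$ or $\arg z_2$. Their nodal sets meet the boundary, and the ripple has to avoid these intersections. We therefore need a different way of switching.

Let $z$ be either $z_1$ or $z_2$, let $\vartheta=\arg z$, and put $\Gamma_0=\partial E\cap\{|z|>\frac13\}$. We use the boundary observability inequality of \cite{FI,LR}: every Dirichlet solution of the heat equation on $E$ satisfies
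\begin{equation}\label{obs}
\|\varphi(S)\|^2\leq e^{C/S}\int_0^S\!\!\int_{\Gamma_0}|\partial_\nu\varphi|^2\qquad(0<S\leq1).
\end{equation}
The constant is uniform in $L_1,L_2$. Indeed, a linear change of variables gives a fixed ball and a compact family of constant elliptic coefficients, for which the Carleman estimate of \cite{FI} holds uniformly.

\begin{lemma}\label{lem_control}
Let $k\geq1$ be an integer, and $\Gamma=\partial E\cap\{|z|\geq\frac14,\ |\cos k\vartheta|\geq\frac12\}$. Suppose that $y_0\in L^2(E)$ is independent of $\vartheta$. There is $h\in C^\infty(\partial E\times\R)$, supported in $\Gamma\times[0,1/k]$, with $\|h\|_{C^r}\leq C_re^{Ck}\|y_0\|$, such that the solution of the heat equation on $E$ with initial value $y_0$ and boundary values $h$ vanishes at time $1/k$.
\end{lemma}
\begin{proof}
We work among functions which are $2\pi/k$-periodic in $\vartheta$. First we show that $\Gamma_0$ in \eqref{obs} can be replaced by $\Gamma_1=\Gamma_0\cap\{|\cos k\vartheta|>\frac23\}$, uniformly in $k$. This follows the Lebeau--Robbiano argument, in the form given in \cite{LMil}.

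For $J\geq1$, let $\Pi$ project onto the Fourier modes $e^{imk\vartheta}$ with $|m|\leq J$. The $L^2$ norm of a trigonometric polynomial of degree at most $J$ is at most $e^{CJ}$ times its norm on a fixed arc \cite{Naz}. Apply this, in the variable $k\vartheta$, to $\partial_\nu\Pi\varphi$, and use \eqref{obs} for $\Pi\varphi$ on $(S/2,S)$. The remainder satisfies $\|(1-\Pi)\varphi(s)\|\leq e^{-J^2s}\|\varphi(0)\|$, and parabolic smoothing bounds its normal derivative on $(S/2,S)$. Hence
\[
\|\varphi(S)\|^2\leq e^{C/S+CJ}\left(\int_0^S\!\!\int_{\Gamma_1}|\partial_\nu\varphi|^2+e^{-J^2S/2}\|\varphi(0)\|^2\right).
\]
Take $J=J_0/S$ and $B=C+CJ_0$, with $J_0$ so large that $J_0^2\geq4B$. Then
\[
e^{-B/S}\|\varphi(S)\|^2-e^{-2B/S}\|\varphi(0)\|^2\leq\int_0^S\!\!\int_{\Gamma_1}|\partial_\nu\varphi|^2 .
\]
Applying this on the intervals $(2^{-n-1}S,2^{-n}S)$ and summing, we obtain
\begin{equation}\label{obs1}
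\|\varphi(S)\|^2\leq e^{2B/S}\int_0^S\!\!\int_{\Gamma_1}|\partial_\nu\varphi|^2 .
\end{equation}

Now let $S=1/k$. Take a cut-off $\chi_1\geq0$, a fixed smooth function of $|z|$ and $\cos k\vartheta$, which equals $1$ on $\Gamma_1$ and is supported in $\Gamma$. Take another cut-off $\chi_2\geq0$, equal to $1$ on $[0,\frac12]$ and to $0$ near $1$. For a large constant $K$, put
\[
\beta(x,s)=\chi_1(x)\chi_2(s/S)e^{-K/s},\qquad Q(\varphi)=\int_0^S\!\!\int_{\partial E}\beta\,|\partial_\nu\varphi|^2 .
\]
For $s\leq S/2$, \eqref{obs1} on $(2s/3,s)$ gives $\|\varphi(s)\|^2\leq e^{(6B+3K/2)/s}Q(\varphi)$. Smoothing from time $9s/10$ then gives, if $K$ is large,
\begin{equation}\label{adjoint}
\|\varphi(s)\|_{C^r}\leq C_re^{9K/(10s)}Q(\varphi)^{1/2}.
\end{equation}
For $S/2\leq s\leq S$ the same holds with $e^{Ck}$ in place of the exponential. So the completion with respect to $Q$ consists of solutions on $(0,S]$.

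By the Riesz theorem, this completion contains $\varphi_*$ with $Q(\varphi_*)^{1/2}\leq e^{Ck}\|y_0\|$ and
\[
\int_0^S\!\!\int_{\partial E}\beta\,\partial_\nu\varphi_*\,\partial_\nu\varphi=\int_Ey_0\,\varphi(S)\qquad\textrm{for all }\varphi .
\]
Set $h(x,t)=(\beta\,\partial_\nu\varphi_*)(x,S-t)$. By \eqref{adjoint}, its extension by zero is smooth and has the stated bounds. Green's formula shows that the resulting solution $y$ has $y(S)$ orthogonal to all $2\pi/k$-periodic functions. It is itself periodic, so $y(S)=0$.
\end{proof}

We keep the sequences \eqref{scales}, and put $\eps_{-1}=0$. On $I_j$ we now define
\[
L_{i(j)}=1-\eps_j\zeta_j,\qquad L_{i(j+1)}=1-\eps_{j-1}(1-\zeta_j),\qquad\zeta_j(t)=\zeta\left(4(t-t_j)/\tau_j\right),
\]
with $L_1=L_2=1$ for $t\leq0$. Then \eqref{Lbounds} holds, and $E(t)$ moves only during the intervals $[t_j+\tau_j/12,\,t_j+\tau_j/6]$.

When $j$ is fixed we write $k=k_j$, $z=z_{i(j)}$ and $\vartheta=\arg z$. Redefine the amplitudes by
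\[
\dot A_j=-k_j^2L_{i(j)}^{-2}A_j,\qquad A_0(0)=1,\qquad A_{j+1}=A_j\textrm{ at time }t_j+5\tau_j/8 .
\]
Let $\mathcal S_j$ be the class of functions which are independent of $\arg z_{i(j+1)}$, and whose Fourier frequencies in $\vartheta$ are non-zero multiples of $k$. The Dirichlet heat flow on $E(t)$ preserves this class. Since $|\nabla y|\geq|\partial_\vartheta y|/L_{i(j)}$, the energy identity shows that
\begin{equation}\label{upper}
\|y(t)\|/A_j(t)\textrm{ is non-increasing for Dirichlet solutions }y\textrm{ in }\mathcal S_j .
\end{equation}
Let $s_0=-\tau_0$ and $s_j=t_{j-1}+\tau_{j-1}/4$. Let $v_j$ be the Dirichlet solution on $E(t)$ with $v_j(s_j)=A_j(s_j)\cos k\vartheta$. Then $v_j=f_j\cos k\vartheta$, where $f_j$ is independent of both angles and solves $\partial_tf_j=\Delta f_j-k^2|z|^{-2}f_j$ for $z\neq0$. The maximum principle in the sector $|\vartheta|<\pi/(2k)$ gives $f_j\geq0$.

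\begin{lemma}\label{lem_lower}
Suppose $s_j+1/k\leq t\leq t_{j+1}$, and that $E$ is stationary on $[t-1/k,t]$. Then $\|v_j(t)\|_{C^r}\leq C_re^{Ck}A_j(t)$, and
\[
-\partial_\nu f_j(x,t)\geq e^{-Ck^{3/2}}A_j(t)\qquad\textrm{for }x\in\partial E\textrm{ with }|z|\geq\tfrac16 .
\]
\end{lemma}
\begin{proof}
The first bound follows from \eqref{upper} and smoothing over a time $1/k$. For the second, put $\rho=k^{-1/2}$, and let $e$ be the unit vector in the $z$-plane with the same argument as $x$. We move a ball $B(c(s),\rho)$ inside $E(s)$, as follows. Until time $t-1/k$, take $c(s)=(L_{i(j)}(s)-\rho)e$. Then move $c$ along a segment, starting and ending at rest, to the centre of the ball tangent to $\partial E$ at $x$. During this last period $|\dot c|\leq Ck$ and $|\ddot c|\leq Ck^2$. By convexity, the ball stays in $E\cap\{|z|\geq\frac18\}$.

Let $\lambda_1$ and $\phi$ be the principal Dirichlet eigenvalue and eigenfunction of the unit ball, with $\max\phi=1$. Define
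\[
m(s)=\frac{\lambda_1}{\rho^2}+\frac{|\dot c|^2}4+\rho|\ddot c|+\sup_{B(c,\rho)}\frac{k^2}{|z|^2}.
\]
Direct differentiation shows that
\[
g(y,s)=A_j(s_j)\exp\left(-\tfrac12\dot c\cdot(y-c)-\int_{s_j}^sm\right)\phi\left(\frac{y-c}\rho\right)
\]
is a subsolution of the equation for $f_j$ on the moving ball. As $\dot c(s_j)=0$, it starts below $f_j$, and so $g\leq f_j$. Moreover
\[
\int_{s_j}^tm\leq\int_{s_j}^tk^2L_{i(j)}^{-2}+Ck^{3/2}.
\]
Comparing normal derivatives at $(x,t)$ gives the result.
\end{proof}

\begin{theorem}\label{thm_ball}
For $N\geq4$, Theorem \ref{thm_cube} holds with the unit ball in place of the cube. In particular, every $\partial\Omega(t)$ is then smooth, with positive principal curvatures.
\end{theorem}
\begin{proof}
We continue $u$ across each $I_j$ in turn. The inductive hypothesis is that, near $t_j$, we have $\Omega(t)=E(t)$ and $u=v_j+r_j$, where $r_j$ is a smooth Dirichlet solution in $\mathcal S_j$ with
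\begin{equation}\label{remainder}
\|r_j\|\leq e^{-k^{5/3}/2}A_j .
\end{equation}
We start with $r_0=0$. By \eqref{upper}, the bound \eqref{remainder} persists as $r_j$ evolves on $E(t)$.

Put $a=t_j+\tau_j/2$ and $b=t_j+3\tau_j/4$. Once $E$ has stopped moving,
\[
\frac d{dt}\log\frac{A_{j+1}}{A_j}=\frac{k^2}{(1-\eps_j)^2}-k_{j+1}^2\geq\eps_jk^2 .
\]
Hence, by \eqref{gap},
\begin{equation}\label{dominance2}
\frac{A_{j+1}}{A_j}\leq e^{-k^{7/4}/10}\textrm{ for }|t-a|\leq\frac3k,\qquad\frac{A_j}{A_{j+1}}\leq e^{-k^{7/4}/10}\textrm{ for }|t-b|\leq\frac3k .
\end{equation}

\emph{Step 1: switching on $v_{j+1}$.} This mode is independent of $\vartheta$. Lemma \ref{lem_control} therefore gives a smooth solution $y$ of the heat equation on $\overline E$, equal to $v_{j+1}$ for $t\leq a$ and to $0$ for $t\geq a+1/k$, whose boundary values $h$ are supported in $\Gamma\times[a,a+1/k]$.

Since $y$ is not defined outside $E$, we shall force the ripple to lie inside. Let $p$ solve the heat equation on $E$ with zero initial value and boundary values
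\[
-e^{-k^{5/3}}A_j(a)\,\chi_3(k(t-a))\,\chi_4(|z|)\,\chi_5(\cos k\vartheta).
\]
Here $\chi_3,\chi_4,\chi_5$ are fixed smooth functions, chosen as follows. The function $\chi_3\geq0$ equals $1$ on $[0,1]$ and is supported in $(-1,2)$. The function $\chi_4\geq0$ equals $0$ on $[0,\frac15]$ and $1$ on $[\frac14,1]$. The function $\chi_5$ is odd and non-decreasing, and equals $0$ on $[0,\frac14]$ and $1$ on $[\frac12,1]$. Then $p$ lies in $\mathcal S_j$, and after time $a+2/k$ it is a Dirichlet solution obeying the bound \eqref{remainder}.

Set
\[
u=v_j+r_j+p+(v_{j+1}-y).
\]
By \eqref{remainder}, \eqref{dominance2}, Lemma \ref{lem_control} and parabolic regularity,
\begin{equation}\label{small}
\|u-v_j\|_{C^r}\leq C_re^{-k^{5/3}/4}A_j(a)\qquad\textrm{on }\overline E\times[a-1/k,a+2/k].
\end{equation}
Also $|h|\leq e^{-k^{5/3}}A_j(a)$. The boundary values $p-h$ of $u$ therefore satisfy $u\cos k\vartheta\leq0$ on $\partial E$. They are supported in a compact subset of
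\[
\Gamma_*=\partial E\cap\left\{|z|>\tfrac16,\ |\cos k\vartheta|>\tfrac15\right\}.
\]

\emph{Step 2: the ripple.} For $x\in\Gamma_*$ and $a-1/k\leq t\leq a+2/k$, write
\[
u((1-s)x,t)=u(x,t)+sG(x,s,t).
\]
Lemma \ref{lem_lower} and \eqref{small} give $\|G\|_{C^r}\leq C_re^{Ck}A_j(a)$ and, for a large constant $C'$,
\[
G\cos k\vartheta\geq e^{-Ck^{3/2}}A_j(a)\qquad\textrm{for }0\leq s\leq s_*:=e^{-C'k^{3/2}}.
\]
So $-u(x,t)/G(x,s,t)$ is non-negative, and its $C^r$ norm is at most $\exp(C_rk^{3/2}-k^{5/3}/4)$. For large $k_0$ it is a contraction of $[0,s_*]$ in the variable $s$. Its fixed point $\gamma(x,t)\geq0$ is smooth, satisfies $\|\gamma\|_{C^r}\leq C_re^{-k}$, and vanishes wherever $u(x,t)=0$. Extend $\gamma$ by zero, and let $\Omega(t)\subset E$ be the domain bounded by
\[
\{(1-\gamma(x,t))x:x\in\partial E\}.
\]
Then $u$ solves \eqref{heat} on $\Omega(t)$. After time $a+2/k$ we again have $\Omega(t)=E$, and $u=v_{j+1}+(v_j+r_j+p)$.

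\emph{Step 3: switching off the old mode.} The function $v_j+r_j+p$ is independent of $\arg z_{i(j+1)}$. Its norm is at most $CA_j$, which by \eqref{dominance2} is at most $Ce^{-k^{7/4}/10}A_{j+1}$ near time $b$. Apply Lemma \ref{lem_control} to it at time $b$, with $k_{j+1}$ and $z_{i(j+1)}$ in place of $k$ and $z$, and call the controlled solution $\hat y$. Define $\hat p$ as $p$ was defined, with $j+1$ and $b$ in place of $j$ and $a$, and set
\[
u=v_{j+1}+\hat p+\hat y .
\]
The estimate \eqref{small} and the sign condition now hold with $v_{j+1}$ as the dominant mode, so Step 2 supplies the ripple. After time $b+2/k$ we have $\Omega(t)=E$ and $u=v_{j+1}+\hat p$. This is the inductive hypothesis, with $r_{j+1}=\hat p$.

\emph{Step 4: conclusion.} Define $\Psi_t$ by following the linear map from the ball to $E(t)$ with the radial displacement by $\gamma$, cut off away from the boundary. Lemma \ref{lem_modulus} gives \eqref{Psi}, and $\|\Psi_t-\mathrm{id}\|_{C^r}\leq C_r\eps_0$. For large $k_0$ all principal curvatures are therefore positive. The modulus and \eqref{G} follow as in Theorem \ref{thm_cube}.

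Lemma \ref{lem_lower} gives $u(\cdot,0)\not\equiv0$. Finally, $A_{j+1}(t_{j+1})\leq e^{-k_j^2\tau_j/2}A_j(t_j)$, so $\sup|u(t_j)|\leq Ce^{Ck_j}A_j(t_j)\to0$. By the maximum principle, $u\to0$ uniformly as $t\to T$.
\end{proof}

Combining Theorems \ref{thm_unique}, \ref{thm_cube} and \ref{thm_ball} gives the criterion.

\begin{corollary}
Let $N\geq2$ and let $\mu$ be a modulus. Backward uniqueness for \eqref{heat} holds for every motion which satisfies \eqref{G} and has modulus $\mu$ if and only if $\int_0^1ds/\mu(s)=\infty$. For $N\geq4$, the same equivalence holds within the class of smooth, strictly convex domains.
\end{corollary}

\end{document}
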